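\documentclass[12pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\NL}{\mathrm{NL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{algo}[thm]{Algorithm}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\title{Saturation for odd spin groups via folded tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tensor product multiplicities for $\Spin(2n+1)$ count semistandard tableaux
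with a reflection symmetry. Folding a tableau records its shapes between
mirror-image positions, and in these coordinates the symmetry is a local
condition. We use this to give an algorithm that turns an ordinary
Littlewood--Richardson tableau into a symmetrical one. We deduce that
saturation holds for $\Spin(2n+1)$ whenever two of the three highest weights
have non-zero last coordinate. This proves, in type $B$, both the conjecture
of Kapovich and Millson on regular weights and Kostant's conjecture on the
components of $V_\rho \otimes V_\rho$.
\end{abstract}


\section{Introduction}

Saturation is the principle that rescaling the highest weights should not
affect whether a tensor product contains an invariant vector. Let $G$ be a
simply connected complex simple group, and for dominant weights
$\lambda,\mu,\nu$ write
\[
  \inv(\lambda,\mu,\nu) = \dim\,(V_\lambda \otimes V_\mu \otimes V_\nu)^G .
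\]
We call the triple \emph{feasible} if $\lambda+\mu+\nu$ is in the root lattice
and $\inv(K\lambda,K\mu,K\nu)>0$ for some integer $K \geq 1$. Knutson and Tao
\cite{KT} proved that for $G = \mathrm{SL}_n$, every feasible triple has an
invariant.

For $G=\Spin(2n+1)$, $n \geq 2$, this is false: three copies of the vector
representation give a counterexample. The general results that are known
instead bound the factor $K$. Kapovich and Millson \cite{KM08} showed that
$K=4$ always works. Belkale and Kumar \cite{BK} obtained $K=2$ for
representations of $\SO(2n+1)$ (see also Sam \cite{Sam}), and Hong and Shen
\cite{HS} extended this to $\Spin(2n+1)$.

Two conjectures ask for more. Kapovich and Millson \cite{KM06}, who solved the
problem completely in rank two, conjectured that a feasible triple of
\emph{regular} weights always has an invariant. Kostant conjectured that
$V_\nu$ occurs in $V_\rho \otimes V_\rho$ for every dominant $\nu \leq 2\rho$,
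where $\rho$ is half the sum of the positive roots. Berenstein and Zelevinsky
\cite{BZ92} proved Kostant's conjecture in type $A$. Chiriv\`i, Kumar and
Maffei \cite{CKM} proved it in all types up to a saturation factor, which in
type $B$ gives $V_{2\nu} \subset V_{2\rho}\otimes V_{2\rho}$; see \cite{BJ} for
recent work on multiples of $\rho$. Here we prove both conjectures for
$\Spin(2n+1)$, for all $n$.

The method comes from the work of Purbhoo and Wu \cite{PW} on folding. They
showed that a symmetrical web is best described by the distance from each
boundary face to its mirror image. These distances give the folded tableau,
and the web can be rebuilt by doubling a diagram of half the size. The
multiplicities for $\Spin(2n+1)$ also count tableaux with a reflection
symmetry, and a semistandard tableau has vector-valued distances that play the
same role. We compute the mirror distances of a tableau that has \emph{no}
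symmetry, keep half of each, and reflect. This produces a symmetrical tableau,
and gives a criterion in terms of the Littlewood--Richardson coefficients
$c^\lambda_{\alpha\beta}$.

From now on $G = \Spin(2n+1)$. Its dominant weights are the vectors
$\lambda_1 \geq \dots \geq \lambda_n \geq 0$ in $\ZZ^n$ or in
$(\ZZ+\frac12)^n$, and its root lattice is $\ZZ^n$. Partitions have at most
$n$ parts unless we say otherwise, and are regarded as vectors in $\ZZ^n$.
Adding a scalar to a vector means adding it to every coordinate.

\begin{thm}\label{thm:criterion}
Let $\theta \in \frac12\ZZ_{\geq 0}$, let $\lambda,\mu^\circ,\nu^\circ$ be
partitions, and put $\mu = \mu^\circ+\theta$, $\nu = \nu^\circ+\theta$. Suppose
there are partitions $\alpha,\beta,\xi,\eta$ such that
\[
  c^{\lambda}_{\alpha\xi}\; c^{\mu^\circ}_{\beta\eta}\;
  c^{\nu^\circ}_{\alpha\beta} > 0
  \qquad\text{and}\qquad
  0 \leq \xi_i-\eta_i \leq 2\theta \quad\text{for all } i .
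\]
Then $\inv(\lambda,\mu,\nu)>0$.
\end{thm}

When $\theta>0$, the partitions $\xi$ and $\eta$ need not agree exactly. This
leaves just enough room to round a rational solution to an integral one, and
leads to our main result.

\begin{thm}\label{thm:saturation}
Let $(\lambda,\mu,\nu)$ be a feasible triple for $\Spin(2n+1)$. If at least two
of $\lambda_n,\mu_n,\nu_n$ are non-zero, then $\inv(\lambda,\mu,\nu)>0$.
\end{thm}

A regular weight has non-zero last coordinate, so this contains the
Kapovich--Millson conjecture in type $B$. It also covers every feasible triple
that involves a spin representation. Kostant's conjecture in type $B$ is the
case $k=1$ of the next theorem.

\begin{thm}\label{thm:kostant}
Let $k \geq 1$, and let $\nu$ be a dominant weight of $\Spin(2n+1)$. Then
$V_\nu$ occurs in $V_{k\rho}\otimes V_{k\rho}$ if and only if $2k\rho-\nu$ is a
non-negative integer combination of simple roots.
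\end{thm}

The case $\theta=0$ of Theorem~\ref{thm:criterion} involves the
Newell--Littlewood numbers
\[
  \NL(\lambda,\mu,\nu) = \sum_{\alpha,\beta,\gamma}
  c^\lambda_{\alpha\gamma}\, c^\mu_{\beta\gamma}\, c^\nu_{\alpha\beta} .
\]
These are the tensor product multiplicities when $n$ is large compared with the
lengths of the partitions. They are compared with multiplicities in a fixed
rank, up to rescaling, in \cite{GORY}, and Min \cite{Min} proved that they are
saturated. Min's theorem gives the following complement to
Theorem~\ref{thm:saturation}; it is not used in our other results.

\begin{thm}\label{thm:even}
Let $(\lambda,\mu,\nu)$ be a feasible triple of partitions. If
$|\lambda|+|\mu|+|\nu|$ is even, then $\inv(\lambda,\mu,\nu)>0$.
\end{thm}

Several other ingredients have precedents. For $\GL_N$, the folded coordinates
are essentially Speyer's skeps \cite{Speyer}, which form the middle slice of the
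octahedron recurrence of Henriques and Kamnitzer \cite{HK}. Polyhedral rules in
type $B$ go back to Berenstein and Zelevinsky \cite{BZ01}, and diagram
automorphisms were applied to saturation in \cite{HS}. Our rounding argument
combines Horn's observation that extreme spectra come from reducible pairs of
matrices \cite{Horn} with the classical half-integrality of fractional
matchings \cite{Balinski}. A similar half-integrality underlies \cite{Min}.


\section{Tableau operations}

In this section, we define the distances of a semistandard tableau, and express
its crystal data in terms of the folded tableau.

For $x \in \RR^N$, write $|x| = x_1+\dots+x_N$ and $x^* = (-x_N,\dots,-x_1)$.
If $\pi$ is a partition with at most $N$ parts, let $\cB(\pi)$ be the crystal of
semistandard tableaux of shape $\pi$ with entries in $\{1,\dots,N\}$. We also
allow any weakly decreasing $\pi$ in $\ZZ^N$ or $(\ZZ+\frac12)^N$: add a
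constant to make $\pi$ a partition, and subtract the same constant from all
shapes and weights.

Let $\wt_i(T)$ be the number of entries $i$ in $T$. The crystal functions are
\begin{equation}\label{eq:eps}
  \eps_i(T) = \max_{k \geq 1}
  \big( \#\{i{+}1\text{'s in rows} \leq k\} - \#\{i\text{'s in rows} \leq k-1\} \big)
\end{equation}
and $\varphi_i(T) = \eps_i(T)+\wt_i(T)-\wt_{i+1}(T)$. The
Littlewood--Richardson rule for $\GL_N$ states that
\begin{equation}\label{eq:LR}
  c^{\tau}_{\kappa\pi} = \#\{ T \in \cB(\pi) \mid \wt(T) = \tau-\kappa,\
  \eps_i(T) \leq \kappa_i-\kappa_{i+1} \text{ for all } i \} .
\end{equation}

\begin{defn}
For $0 \leq a \leq b \leq N$, the \emph{distance} $d_T(a,b) \in \RR^{b-a}$ is
the shape of the rectification of the subtableau of $T$ with entries
$a+1,\dots,b$. Equivalently, it is the highest weight of the component of $T$
under the crystal operators $e_{a+1},\dots,e_{b-1}$.
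\end{defn}

For a standard tableau of shape $3\times n$, the first part of $d_T(a,b)$ minus
the third is the distance between boundary faces $a$ and $b$ of its web, as
used in \cite{PW}.

Given $p \in \RR^{m+1}$ and $q \in \RR^{m-1}$, put
\[
  L_k = \max(p_{k+1},q_k), \qquad U_k = \min(p_k,q_{k-1})
  \qquad (1 \leq k \leq m),
\]
omitting undefined terms. We say that $g \in \RR^m$ is \emph{between} $p$ and
$q$ if $L_k \leq g_k \leq U_k$ for all $k$. This means that $p,g,q$ can be
consecutive rows of a Gelfand--Tsetlin pattern. The \emph{toggle} of $g$ is the
vector with entries $L_k+U_k-g_k$; it is also between $p$ and $q$.

The following facts are standard. The first is the description of promotion by
Bender--Knuth involutions; see \cite{BeKi}.

\begin{prop}\label{prop:local}
Let $T \in \cB(\pi)$.
\begin{enumerate}
\item[(i)] If $b-a \geq 2$, then $d_T(a+1,b)$ and $d_T(a,b-1)$ are between
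$d_T(a,b)$ and $d_T(a+1,b-1)$, and are toggles of each other.
\item[(ii)] Evacuation $E$ reverses the weight, and satisfies
$d_{E(T)}(a,b) = d_T(N-b,N-a)$ and $\eps_{N-i}(E(T)) = \varphi_i(T)$.
\end{enumerate}
\end{prop}

For the rest of the paper, $N = 2n$. We think of $N-a$ as the mirror image of
$a$, and define
\begin{align*}
  h^{(a)} &= d_T(a,N-a) && (0 \leq a \leq n), \\
  g^{(a)} &= d_T(a,N-a+1), \qquad \bar g^{(a)} = d_T(a-1,N-a) && (1 \leq a \leq n).
\end{align*}
By Proposition~\ref{prop:local}(i), $\bar g^{(a)}$ is the toggle of $g^{(a)}$
between $h^{(a-1)}$ and $h^{(a)}$. The sequence
$h^{(0)},g^{(1)},h^{(1)},\dots,g^{(n)},h^{(n)}$ is a Gelfand--Tsetlin pattern,
which we call the \emph{folded pattern} of $T$. For standard tableaux, it is the
pattern of the folded tableau of \cite{PW}. Note that
\begin{equation}\label{eq:weights}
  \wt_a(T) = |\bar g^{(a)}|-|h^{(a)}| , \qquad
  \wt_{N-a+1}(T) = |g^{(a)}|-|h^{(a)}| .
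\end{equation}

\begin{prop}\label{prop:bijection}
Folding is a bijection from $\cB(\pi)$ to the set of Gelfand--Tsetlin patterns
with top row $\pi$ and all entries in $\pi_1+\ZZ$.
\end{prop}

\begin{proof}
The distances $d_T(0,b)$ give such a bijection. Any two maximal chains of nested
intervals are related by a sequence of exchanges $(a,b-1)\leftrightarrow(a+1,b)$.
By Proposition~\ref{prop:local}(i), each exchange toggles one row of the pattern,
which is a bijection.
\end{proof}

Write $H_a(k)$, $G_a(k)$ and $\bar G_a(k)$ for the sums of the first $k$ entries
of $h^{(a)}$, $g^{(a)}$ and $\bar g^{(a)}$.

\begin{lemma}\label{lem:eps}
Let $1 \leq a < n$ and $m = N-2a$. For $1 \leq k \leq m-1$ and $j \in \{k,k+1\}$,
put
\[
  X_T(j,k) = G_a(j)-G_{a+1}(j-1)-H_a(k)+H_{a+1}(k-1),
\]
and define $\bar X_T(j,k)$ in the same way with $\bar G$ in place of $G$. Then
\begin{align*}
  \eps_{N-a}(T) &= \max\big(\wt_{N-a+1}(T)-\wt_{N-a}(T),\ \max_{j,k} X_T(j,k)\big), \\
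  \varphi_a(T) &= \max\big(\wt_{a}(T)-\wt_{a+1}(T),\ \max_{j,k} \bar X_T(j,k)\big).
\end{align*}
Moreover, $\eps_n(T) = h^{(n-1)}_1-\wt_n(T)$.
\end{lemma}

\begin{proof}
All formulas are unchanged by adding a constant to $\pi$, so we may assume $\pi$
is a partition. Let $i = N-a$. Rectification preserves $\eps_i$, so we can apply
\eqref{eq:eps} to the rectification of the entries $a+2,\dots,i+1$, which has at
most $m$ rows. The term $k=m$ is $\wt_{i+1}(T)-\wt_i(T)$. For $k<m$, the term is
\begin{equation}\label{eq:term}
  \big(D(k)-G_{a+1}(k)\big)-\big(G_{a+1}(k-1)-H_{a+1}(k-1)\big),
\end{equation}
where $D(k)$ is the sum of the first $k$ entries of $d_T(a+1,i+1)$.

Now $d_T(a+1,i+1)$ is the toggle of $h^{(a)}$ between $g^{(a)}$ and $g^{(a+1)}$.
For these two vectors, $L_l+U_{l+1} = g^{(a)}_{l+1}+g^{(a+1)}_l$. Therefore
\begin{align*}
  D(k)+H_a(k) = \sum_{l \leq k}(L_l+U_l)
  &= G_a(k)+G_{a+1}(k-1)+\max\big(g^{(a)}_{k+1},g^{(a+1)}_k\big) \\
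  &= \max\big(G_a(k+1)+G_{a+1}(k-1),\ G_a(k)+G_{a+1}(k)\big).
\end{align*}
Thus \eqref{eq:term} equals $\max(X_T(k+1,k),X_T(k,k))$, proving the first formula.

By Proposition~\ref{prop:local}(ii), evacuation fixes each $h^{(a)}$ and exchanges
$g^{(a)}$ with $\bar g^{(a)}$. So the second formula is the first one applied to
$E(T)$. The third is \eqref{eq:eps} for the rectification of the entries $n,n+1$.
\end{proof}


\section{Symmetrical tableaux}

In this section, we recall how tableaux compute multiplicities for $\Spin(2n+1)$,
and describe the relevant symmetry in folded coordinates.

For $x \in \RR^r$, let $\tilde x = (x,x^*) \in \RR^{2r}$. If $\nu$ is a dominant
weight of $\Spin(2n+1)$, then $\tilde\nu^* = \tilde\nu$. Hence the diagram
automorphism of $\mathfrak{sl}_N$ induces an involution $\sigma$ of
$\cB(\tilde\nu)$, with $\sigma e_i = e_{N-i}\sigma$ and
$\wt(\sigma S) = \wt(S)^*$. We say that $S \in \cB(\tilde\nu)$ is
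\emph{symmetrical} if $\sigma S = S$. In that case $\eps_i(S) = \eps_{N-i}(S)$.

The symmetrical tableaux, with the operators $e_ae_{N-a}$ $(a<n)$ and $e_n$, form
the crystal of $V_\nu$ \cite{Kashiwara,NS}. Since every representation of
$\Spin(2n+1)$ is self-dual, $\inv(\lambda,\mu,\nu)$ is the multiplicity of
$V_\lambda$ in $V_\mu\otimes V_\nu$. The generalized Littlewood--Richardson rule
\cite{Littelmann} therefore takes the following form.

\begin{thm}\label{thm:ruleB}
The number $\inv(\lambda,\mu,\nu)$ counts symmetrical tableaux
$S \in \cB(\tilde\nu)$ of weight $\tilde\lambda-\tilde\mu$ such that
$\eps_n(S) \leq 2\mu_n$, and $\eps_{N-a}(S) \leq \mu_a-\mu_{a+1}$ for
$1 \leq a<n$.
\end{thm}

A tableau is self-evacuating when $\bar g^{(a)} = g^{(a)}$ for all $a$. Our
symmetry has an equally simple description.

\begin{lemma}\label{lem:symmetrical}
A tableau $S \in \cB(\tilde\nu)$ is symmetrical if and only if its distances
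satisfy $h^{(a)} = (h^{(a)})^*$ and $\bar g^{(a)} = (g^{(a)})^*$ for all $a$.
\end{lemma}

\begin{proof}
The description of distances as highest weights gives
$d_{\sigma S}(a,b) = d_S(N-b,N-a)^*$. Hence the folded pattern of $\sigma S$ has
rows $(h^{(a)})^*$ and $(\bar g^{(a)})^*$. Now apply
Proposition~\ref{prop:bijection}.
\end{proof}


\section{An algorithm for symmetrical tableaux}

In this section, we describe the construction behind
Theorem~\ref{thm:criterion}. Fix $\theta,\lambda,\mu^\circ,\nu^\circ,\mu,\nu$ as
in that theorem, and let $\xi,\eta$ be partitions.

\begin{defn}
A tableau $T$ of shape $\nu^\circ$ with entries in $\{1,\dots,N\}$ is
\emph{$(\xi,\eta)$-admissible} if
\begin{align*}
  \wt_a(T) &= \lambda_a-\xi_a, & \wt_{N-a+1}(T) &= \mu^\circ_a-\eta_a
    && (1 \leq a \leq n), \\
  \varphi_a(T) &\leq \lambda_a-\lambda_{a+1}, & \eps_{N-a}(T) &\leq \mu_a-\mu_{a+1}
    && (1 \leq a<n).
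\end{align*}
\end{defn}

\begin{lemma}\label{lem:admissible}
The following are equivalent.
\begin{enumerate}
\item[(a)] There are partitions $\alpha,\beta$ with
$c^{\lambda}_{\alpha\xi}\,c^{\mu^\circ}_{\beta\eta}\,c^{\nu^\circ}_{\alpha\beta}>0$.
\item[(b)] There is a $(\xi,\eta)$-admissible tableau.
\item[(c)] We have $c^\tau_{\kappa\pi}>0$ for the weights
$\kappa = (\xi,(\mu^\circ)^*)$, $\pi = (\nu^\circ,0^n)$, $\tau = (\lambda,\eta^*)$
of $\GL_N$.
\end{enumerate}
\end{lemma}

\begin{proof}
The weight condition in the definition says $\wt(T) = \tau-\kappa$. Given this,
the inequalities say $\eps_i(T) \leq \kappa_i-\kappa_{i+1}$ for $i \neq n$. The
inequality for $i=n$ is automatic, since
$\eps_n(T) \leq \wt_{n+1}(T) \leq \xi_n+\mu^\circ_n$. Thus (b) and (c) are
equivalent, by \eqref{eq:LR}.

As a crystal for $\GL_n\times\GL_n$, $\cB(\pi)$ is a disjoint union of products
$\cB(\alpha)\times\cB(\beta)$, each occurring $c^{\nu^\circ}_{\alpha\beta}$ times.
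By \eqref{eq:LR}, the number of admissible elements in such a product is
$c^\lambda_{\xi\alpha}\,c^{\eta^*}_{(\mu^\circ)^*\beta}
 = c^\lambda_{\alpha\xi}\,c^{\mu^\circ}_{\beta\eta}$. Thus (a) and (b) are
equivalent.
\end{proof}

\begin{algo}\label{alg:main}
{\it The symmetrical tableau $S_T$ associated to an admissible tableau $T$.}

\medskip\noindent{\tt Input:} A $(\xi,\eta)$-admissible tableau $T$, where
$0 \leq \xi_a-\eta_a \leq 2\theta$ for all $a$.

\medskip\noindent{\tt Step 1:} Compute the distances $h^{(a)}$, $g^{(a)}$,
$\bar g^{(a)}$ of $T$.

\medskip\noindent{\tt Step 2:} For $a=0,\dots,n$, keep the first half of
$h^{(a)}$, add $\theta$, and reflect:
\[
  \hat h^{(a)} := \tilde x, \qquad\text{where }
  x = \big(h^{(a)}_1+\theta,\ \dots,\ h^{(a)}_{n-a}+\theta\big).
\]

\noindent{\tt Step 3:} For $a=1,\dots,n$, put $r = n-a+1$, and
\[
  \hat g^{(a)} := \big(g^{(a)}_1+\theta,\ \dots,\ g^{(a)}_{r-1}+\theta,\ \ z_a,\ \
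  -\bar g^{(a)}_{r-1}-\theta,\ \dots,\ -\bar g^{(a)}_1-\theta\big),
\]
where the middle entry $z_a$ is chosen so that $|\hat g^{(a)}| = \mu_a-\lambda_a$.

\medskip\noindent{\tt Output:} The tableau $S_T \in \cB(\tilde\nu)$ with folded
pattern $\hat h^{(0)},\hat g^{(1)},\hat h^{(1)},\dots,\hat g^{(n)},\hat h^{(n)}$.
\end{algo}

\begin{ex}
Let $n=2$, $\theta=\frac12$, $\lambda=(2,0)$ and
$\mu=\nu=\rho=(\frac32,\frac12)$. Take $\xi=\eta=(1,0)$, and let $T$ be a single
box containing $1$. Then $h^{(0)} = (1,0,0,0)$ and $\bar g^{(1)} = (1,0,0)$, and
the other distances in Step 1 are zero. The algorithm gives
\[
  \hat h^{(0)} = (\tfrac32,\tfrac12,-\tfrac12,-\tfrac32), \quad
  \hat g^{(1)} = (\tfrac12,\tfrac12,-\tfrac32), \quad
  \hat h^{(1)} = (\tfrac12,-\tfrac12), \quad
  \hat g^{(2)} = (\tfrac12).
\]
After adding $\frac32$ to the shape, this is the folded pattern of
\[
  S_T = \begin{array}{ccc} 1 & 1 & 3 \\ 2 & 4 \\ 3 \end{array} .
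\]
Here $\eps_3(S_T)=0$ and $\eps_2(S_T)=1$, so Theorem~\ref{thm:ruleB} shows that
$V_{(2,0)}$ occurs in $V_\rho\otimes V_\rho$.
\end{ex}


\section{Proof of Theorem~\ref{thm:criterion}}

In this section, we show that Algorithm~\ref{alg:main} is well defined, and that
its output is counted by Theorem~\ref{thm:ruleB}. Since
Lemma~\ref{lem:admissible} supplies an input $T$, this proves
Theorem~\ref{thm:criterion}.

\begin{lemma}\label{lem:well-defined}
The tableau $S_T$ exists, is symmetrical, and has weight
$\tilde\lambda-\tilde\mu$.
\end{lemma}

\begin{proof}
Fix $a$, put $r = n-a+1$, and drop the superscript from $g^{(a)}$,
$\bar g^{(a)}$ and $\hat g^{(a)}$. These vectors have $2r-1$ entries. Let
$L_k,U_k$ be the bounds defined by $h^{(a-1)},h^{(a)}$, and let
$\hat L_k,\hat U_k$ be those defined by $\hat h^{(a-1)},\hat h^{(a)}$. From Step 2,
\[
  \hat L_k = L_k+\theta \ \ (k<r), \qquad
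  \hat U_k = U_k+\theta \ \ (k \leq r), \qquad
  \hat L_{2r-k} = -\hat U_k \ \ (\text{all } k).
\]
Both $g_k$ and $\bar g_k$ lie in $[L_k,U_k]$, so
$\hat L_k \leq \hat g_k \leq \hat U_k$ for $k \neq r$.

It remains to bound the middle entry. By \eqref{eq:weights} and admissibility,
$|g|-|\bar g| = (\mu^\circ_a-\eta_a)-(\lambda_a-\xi_a)$. Hence
\[
  z_a = \mu_a-\lambda_a-\sum_{k<r}(g_k-\bar g_k)
      = \sum_{k \geq r}(g_k-\bar g_k)+\big(\theta-(\xi_a-\eta_a)\big).
\]
The last term has absolute value at most $\theta$, by hypothesis. Moreover
$U_{k+1} \leq L_k$ for all $k$, and $L_{2r-1} \geq 0$ because $T$ has partition
shape. Therefore
\[
  \Big|\sum_{k \geq r}(g_k-\bar g_k)\Big|
  \leq \sum_{k \geq r}(U_k-L_k) \leq U_r-L_{2r-1} \leq U_r .
\]
Thus $|z_a| \leq U_r+\theta = \hat U_r = -\hat L_r$, so $\hat g$ is between
$\hat h^{(a-1)}$ and $\hat h^{(a)}$. All entries are in $\theta+\ZZ$, and
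$\hat h^{(0)} = \tilde\nu$. By Proposition~\ref{prop:bijection}, $S_T$ exists.

The toggle of $\hat g$ has entry $\bar g_k+\theta$ in position $k<r$, entry $-z_a$
in position $r$, and entry $-g_k-\theta$ in position $2r-k$. This is $\hat g^*$.
By Lemma~\ref{lem:symmetrical}, $S_T$ is symmetrical. Finally, \eqref{eq:weights}
gives $\wt_a(S_T) = |\hat g^*| = \lambda_a-\mu_a$, and the other weights follow
by symmetry.
\end{proof}

Write $S = S_T$ and $\delta = \lambda-\mu$. We now check the inequalities in
Theorem~\ref{thm:ruleB}, using Lemma~\ref{lem:eps}. First,
\[
  h^{(n-1)}_1 \leq \wt_n(T)+\wt_{n+1}(T) \leq \lambda_n+\mu^\circ_n ,
\]
and so $\eps_n(S) = h^{(n-1)}_1+\theta-\delta_n \leq 2\mu_n$.

Next, fix $a<n$, and put $m = N-2a$. We must show that each term in the formula
for $\eps_{N-a}(S)$ is at most $\mu_a-\mu_{a+1}$. The first term is
$\delta_{a+1}-\delta_a$, and the bound holds because
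$\lambda_a \geq \lambda_{a+1}$. For the terms $X_S(j,k)$ there are two cases.

\subsubsection*{Case 1: $j \leq m/2$.}

Here $X_S(j,k)$ and $\bar X_S(j,k)$ involve only entries strictly to the left of
the middle of each row. These are entries from $T$, increased by $\theta$, and
the contributions of $\theta$ cancel. By admissibility,
\begin{align}
  X_S(j,k) &= X_T(j,k) \leq \eps_{N-a}(T) \leq \mu_a-\mu_{a+1}, \notag \\
  \bar X_S(j,k) &= \bar X_T(j,k) \leq \varphi_a(T) \leq \lambda_a-\lambda_{a+1}.
  \label{eq:barbound}
\end{align}

\subsubsection*{Case 2: $j>m/2$.}

Put $j' = m+1-j$ and $k' = m-k$. Then $j' \in \{k',k'+1\}$ and $j' \leq m/2$. By
Lemma~\ref{lem:symmetrical}, the partial sums for $S$ satisfy
\begin{align*}
  G_a(j) &= \bar G_a(j')-\delta_a, & H_a(k) &= H_a(k'), \\
  G_{a+1}(j-1) &= \bar G_{a+1}(j'-1)-\delta_{a+1}, & H_{a+1}(k-1) &= H_{a+1}(k'-1).
\end{align*}
Hence, by \eqref{eq:barbound},
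\[
  X_S(j,k) = \bar X_S(j',k')-\delta_a+\delta_{a+1} \leq \mu_a-\mu_{a+1} .
\]
Thus $S$ is counted by Theorem~\ref{thm:ruleB}, and $\inv(\lambda,\mu,\nu)>0$.
\qed


\section{Proof of Theorem~\ref{thm:saturation}}

In this section, we show that the hypothesis of Theorem~\ref{thm:criterion} holds
after rescaling, and then remove the rescaling. We use three known results.
\begin{enumerate}
\item[(1)] The triples with $\inv(\lambda,\mu,\nu)>0$ are closed under addition.
This follows from the Borel--Weil theorem, by multiplying invariant sections.
\item[(2)] (Green, Klein.) For partitions $\alpha,\beta,\gamma$, we have
$c^\gamma_{\alpha\beta}>0$ if and only if a $\CC[[t]]$-module of type $\gamma$ has
a submodule of type $\beta$ with quotient of type $\alpha$. Here
$\bigoplus_i \CC[[t]]/(t^{\gamma_i})$ has type $\gamma$.
\item[(3)] (Klyachko, Knutson--Tao \cite{KT}.) For weakly decreasing
$\kappa,\pi,\tau \in \ZZ^N$, we have $c^\tau_{\kappa\pi}>0$ if and only if there
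are Hermitian matrices $P,Q$ such that $P$, $Q$, $P+Q$ have eigenvalues
$\kappa$, $\pi$, $\tau$.
\end{enumerate}
See \cite{Fulton} for an account of (2) and (3). Our first lemma is also known,
but we include a proof.

\begin{lemma}\label{lem:NL}
Let $\lambda,\mu,\nu$ be partitions of even total size. If
$\inv(\lambda,\mu,\nu)>0$, then $\NL(\lambda,\mu,\nu)>0$.
\end{lemma}

\begin{proof}
Let $W_k$ be the space of traceless tensors in $(\CC^{2n+1})^{\otimes k}$. By
Weyl's construction \cite[Ch.~10]{GW}, $W_{|\lambda|}$ contains
$V_\lambda\otimes S^\lambda$, where $S^\lambda$ is the Specht module. Let $I$ be
the space of $\SO(2n+1)$-invariant linear forms on
$W_{|\lambda|}\otimes W_{|\mu|}\otimes W_{|\nu|}$. By hypothesis, $I$ contains
$S^\lambda\otimes S^\mu\otimes S^\nu$.

As the total degree is even, these forms are $\mathrm{O}(2n+1)$-invariant, and so
$I$ is spanned by complete contractions. Those that pair two positions in the same
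factor vanish. The remaining ones are indexed by a single orbit of matchings, with
stabilizer $S_x\times S_y\times S_z$, where $x,y,z$ count the pairs joining each
two of the factors. Thus $I$ is a quotient of the corresponding permutation
module. By Frobenius reciprocity, the multiplicity of
$S^\lambda\otimes S^\mu\otimes S^\nu$ in that module is $\NL(\lambda,\mu,\nu)$.
\end{proof}

Now let $(\lambda,\mu,\nu)$ be as in Theorem~\ref{thm:saturation}. Since the sum
is in $\ZZ^n$, either two of the weights are half-integral or none is. In the
first case, call these two $\mu$ and $\nu$, and put $\theta=\frac12$. In the
second, arrange that $\mu_n,\nu_n \geq 1$, and put $\theta=1$. In both cases
$\lambda$, $\mu^\circ = \mu-\theta$ and $\nu^\circ = \nu-\theta$ are partitions.

\begin{lemma}\label{lem:scaled}
For some $K \geq 1$, there are partitions $\alpha^\circ,\beta^\circ,\xi,\eta$ with
\[
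  c^{K\lambda}_{\alpha^\circ\xi}\; c^{K\mu^\circ}_{\beta^\circ\eta}\;
  c^{K\nu^\circ}_{\alpha^\circ\beta^\circ}>0
  \qquad\text{and}\qquad 0 \leq \xi_i-\eta_i \leq 2K\theta \quad\text{for all } i.
\]
\end{lemma}

\begin{proof}
By (1), we can choose $K$ divisible by $4$ with $\inv(K\lambda,K\mu,K\nu)>0$. By
Lemma~\ref{lem:NL}, there are $\alpha,\beta,\gamma$ with
$c^{K\lambda}_{\alpha\gamma}\,c^{K\mu}_{\beta\gamma}\,c^{K\nu}_{\alpha\beta}>0$.
Put $k = K\theta$ and $\beta^\circ_i = \max(\beta_i-k,0)$. We will use the
following consequence of the Littlewood--Richardson rule: if
$c^\omega_{\gamma\zeta}>0$ and $\zeta_1 \leq k$, then
$\gamma_i \leq \omega_i \leq \gamma_i+k$ for all $i$.

Let $M$ be a module of type $K\nu$, with a submodule $Y$ of type $\beta$ and
quotient of type $\alpha$. Then $t^kM$ has type $K\nu^\circ$, and $t^kY$ has type
$\beta^\circ$. Let $\alpha^\circ$ be the type of $t^kM/t^kY$, so that
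$c^{K\nu^\circ}_{\alpha^\circ\beta^\circ}>0$. Multiplication by $t^k$ maps $M/Y$
onto $t^kM/t^kY$. The kernel is the image of $\{v \in M \mid t^kv=0\}$, so it is
killed by $t^k$. Hence $c^\alpha_{\alpha^\circ\zeta}>0$ for some $\zeta$ with
$\zeta_1 \leq k$. Since $c^{K\lambda}_{\alpha\gamma}>0$, associativity gives a
partition $\xi$ with $c^{K\lambda}_{\alpha^\circ\xi}\,c^\xi_{\gamma\zeta}>0$. In
particular,
\[
  \gamma_i \leq \xi_i \leq \gamma_i+k .
\]

Next, let $M'$ be a module of type $K\mu$, with a submodule $Y'$ of type $\beta$
and quotient of type $\gamma$. Let $\omega$ be the type of $M'/t^kY'$, so that
$c^{K\mu}_{\beta^\circ\omega}>0$. Since $Y'/t^kY'$ is killed by $t^k$, we have
\[
  \gamma_i \leq \omega_i \leq \gamma_i+k .
\]
Also $M'/t^kY'$ maps onto $M'/t^kM'$, which has type $(k^n)$ because
$K\mu_n \geq k$. Thus $\eta = \omega-k$ is a partition. Twisting by a power of the
determinant of $\GL_n$ gives $c^{K\mu^\circ}_{\beta^\circ\eta}>0$. Finally,
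$\xi_i-\eta_i = \xi_i-\omega_i+k$ lies in $[0,2k]$.
\end{proof}

To remove the factor $K$, we treat $\xi$ and $\eta$ as real variables. Let
\[
  \Omega = \{(\xi,\eta) \in \RR^n\times\RR^n \mid
  \eta_i \geq 0 \text{ and } 0 \leq \xi_i-\eta_i \leq 2\theta \text{ for all } i\}.
\]
The coordinates are not required to be in decreasing order. A \emph{realization}
of $(\xi,\eta) \in \Omega$ is a pair of $N\times N$ Hermitian matrices $P,Q$ such
that $P$, $Q$ and $P+Q$ have eigenvalues
\begin{equation}\label{eq:lists}
  (\xi,-\mu^\circ), \qquad (\nu^\circ,0^n), \qquad (\lambda,-\eta),
\end{equation}
respectively. By Lemma~\ref{lem:scaled}, Lemma~\ref{lem:admissible} and (3), some
point of $\Omega$ has a realization. The next two lemmas let us move it to an
integer point.

\begin{lemma}\label{lem:open}
Let $P,Q$ be Hermitian matrices with no common invariant subspace other than $0$
and the whole space. Perturb the eigenvalues of $P$, $Q$ and $P+Q$, so that the
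sum of the first two lists is still the sum of the third. If the perturbation is
small enough, the new lists are the eigenvalues of $P'$, $Q'$ and $P'+Q'$, for
some Hermitian $P',Q'$.
\end{lemma}

\begin{proof}
Consider the map $(u,v) \mapsto uPu^{-1}+vQv^{-1}$ on pairs of unitary matrices.
Its derivative at the identity is $(A,B) \mapsto [A,P]+[B,Q]$, for $A,B$
skew-Hermitian. A Hermitian matrix that is orthogonal to the image under the trace
form commutes with both $P$ and $Q$, and is therefore scalar. Hence the image
consists of all traceless Hermitian matrices.

Let $P_1,Q_1,R_1$ have the same eigenvectors as $P,Q,P+Q$, and the perturbed
eigenvalues. By the implicit function theorem, applied with $P_1,Q_1,R_1$ as
parameters, $uP_1u^{-1}+vQ_1v^{-1} = R_1$ has a solution.
\end{proof}

\begin{lemma}\label{lem:matching}
Let $I_1,\dots,I_p$ and $J_1,\dots,J_p$ be two partitions of the set
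$\{1,\dots,n\}$ into possibly empty parts, and let $w_1,\dots,w_p \in \ZZ$. If the
system
\begin{equation}\label{eq:system}
  \sum_{i \in I_b}\xi_i+\sum_{i \in J_b}\eta_i = w_b \qquad (1 \leq b \leq p)
\end{equation}
has a solution in $\Omega$, then it has an integer solution in $\Omega$.
\end{lemma}

\begin{proof}
Use the variables $\eta_i \geq 0$ and $y_i = \xi_i-\eta_i \in [0,2\theta]$. Each
$y_i$ occurs once in the system. Each $\eta_i$ occurs twice, and we regard it as
an edge (possibly a loop) joining two equations.

Choose a solution in $\Omega$ with the fewest non-integer variables. The columns
of these variables are linearly independent. Otherwise we could move along a
dependency until one of them first became an integer, and we would remain in
$\Omega$ because all bounds are integers.

Suppose $e$ of the $\eta_i$ and $l$ of the $y_i$ are non-integers, and that they
occur in $v$ of the equations. By independence, $e+l \leq v$. Each of these $v$
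equations contains at least two occurrences of non-integer variables, so
$2e+l \geq 2v$. It follows that $l=0$, and that each of the $v$ equations contains
exactly two occurrences. Thus the non-integer $\eta_i$ form disjoint cycles. By
independence, the cycles are odd. Consecutive values on a cycle have an integer
sum, so all these values are in $\ZZ+\frac12$.

We modify each cycle as follows. Choose an edge $\eta_i$ of the cycle, and let $b$
be the equation containing $y_i$; it is an endpoint of this edge. Since
$2\theta \geq 1$, we can choose $\epsilon = \pm1$ with
$y_i+\epsilon \in [0,2\theta]$. Add $\epsilon$ to $y_i$. Then go around the cycle,
starting from $b$, and add
$-\frac\epsilon2,\frac\epsilon2,\dots,-\frac\epsilon2$ to its edges. This preserves
every equation and keeps $\eta \geq 0$, and the result is an integer solution.
\end{proof}

We can now finish the proof of Theorem~\ref{thm:saturation}. Among all
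realizations $(P,Q)$ of all points of $\Omega$, choose one for which $\CC^N$ is an
orthogonal direct sum of the largest possible number $p$ of non-zero common
invariant subspaces. Call these subspaces \emph{blocks}, and let
$(\xi^0,\eta^0)$ be the point realized.

Distribute the entries of the three lists \eqref{eq:lists} among the blocks. Since
$\lambda,\mu^\circ,\nu^\circ$ are integral, the trace identities for the blocks
form a system \eqref{eq:system}, satisfied by $(\xi^0,\eta^0)$. By
Lemma~\ref{lem:matching}, this system has an integer solution
$(\xi^1,\eta^1) \in \Omega$. For $0 \leq s \leq 1$, let $(\xi^s,\eta^s)$ be the
corresponding point on the segment joining the two solutions. It lies in $\Omega$
and satisfies \eqref{eq:system}.

Let $Z$ be the set of $s \in [0,1]$ such that, for every block, the three sublists
assigned to it are the eigenvalues of two Hermitian matrices and their sum. Then
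$0 \in Z$, and $Z$ is closed by compactness. If $s \in Z$, the direct sum of these
matrices is a realization with $p$ blocks. By the maximality of $p$, each block
satisfies the hypothesis of Lemma~\ref{lem:open}. Hence $Z$ is open in $[0,1]$,
and therefore $1 \in Z$.

Sort $\xi^1$ and $\eta^1$ into decreasing order, obtaining partitions $\xi$ and
$\eta$. Sorting preserves coordinatewise inequalities, so
$0 \leq \xi_i-\eta_i \leq 2\theta$ for all $i$. By (3), condition (c) of
Lemma~\ref{lem:admissible} holds, and hence so does condition (a).
Theorem~\ref{thm:criterion} now gives $\inv(\lambda,\mu,\nu)>0$.
\qed


\section{Proofs of Theorems~\ref{thm:kostant} and~\ref{thm:even}}

We begin with Theorem~\ref{thm:kostant}. The condition is necessary, since $\nu$
must be a weight of the tensor product. For the converse, we first show that
$(k\rho,k\rho,\nu)$ is feasible. This part of the argument is from \cite{CKM}.

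Let $\alpha_1,\dots,\alpha_n$ be the simple roots, and consider the polytope of
points $x = 2\rho-\sum_i x_i\alpha_i$ such that $x_i \geq 0$ and
$\langle x,\alpha_i^\vee\rangle \geq 0$ for all $i$. If $x_i=0$, then
$\langle x,\alpha_i^\vee\rangle \geq 2$. Hence at a vertex, exactly one of the two
inequalities is tight for each $i$. Let $J$ be the set of $i$ with
$\langle x,\alpha_i^\vee\rangle=0$. Solving these equations gives
$x = \rho+w_J\rho$, where $w_J$ is the longest element of the parabolic subgroup
for $J$.

By the Parthasarathy--Ranga Rao--Varadarajan theorem \cite{Kumar,Mathieu},
$V_{\rho+w\rho}$ occurs in $V_\rho\otimes V_\rho$ whenever $\rho+w\rho$ is
dominant. Thus $\inv(\rho,\rho,x)>0$ for every vertex $x$. The point $\nu/k$ is a
rational convex combination of vertices, so by (1), some multiple of
$(k\rho,k\rho,\nu)$ has an invariant. Also $2k\rho+\nu \in \ZZ^n$, so the triple
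is feasible. Since $\rho_n = \frac12$, Theorem~\ref{thm:saturation} applies.
\qed

\medskip

For Theorem~\ref{thm:even}, we use the main theorem of \cite{Min}: if
$\lambda,\mu,\nu$ are partitions of even total size, and
$\NL(K\lambda,K\mu,K\nu)>0$ for some $K \geq 1$, then $\NL(\lambda,\mu,\nu)>0$. For
a feasible triple of even total size, Lemma~\ref{lem:NL} provides such a $K$.
Hence $\NL(\lambda,\mu,\nu)>0$, and Theorem~\ref{thm:criterion} with $\theta=0$
gives $\inv(\lambda,\mu,\nu)>0$.
\qed


\section{Concluding remarks}

In Theorem~\ref{thm:saturation}, ``two'' cannot be replaced by ``one'', even if
that one weight is regular. For $\Spin(5)$, the triple $((2,1),(2,0),(2,0))$ has
no invariant, although its double does.

Theorems~\ref{thm:saturation} and~\ref{thm:even} show that a feasible triple
without an invariant must consist of partitions of odd total size, at least two of
which have last coordinate zero. Some feasible triples of this kind do have
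invariants, which necessarily involve the determinant. Can they be characterized
by a variant of Theorem~\ref{thm:criterion}?

Our proof does not settle either conjecture in types $C$ and $D$. In
Algorithm~\ref{alg:main}, everything discarded from the second half of a row is
absorbed by the middle entry $z_a$. In the folded patterns for $\mathrm{Sp}(2n)$,
the rows $g^{(a)}$ have even length, and there is no such entry. Indeed, the
analogue of Theorem~\ref{thm:criterion} is false there: for
$\lambda=\mu=\nu=(1,1)$ we have $\NL(\lambda,\mu,\nu)=1$, but there is no
$\mathrm{Sp}(4)$-invariant. It would be interesting to know whether, for regular
weights, one can always choose the tableau $T$ so that nothing has to be
discarded.


\end{document}
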